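\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\op}[2]{|#1\rangle\langle #2|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hs}{\mathcal{H}}

\title{A Short Proof of the Termination Condition\\ for Nondeterministic Quantum Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Yu and Ying proved that a nondeterministic quantum program on a finite-dimensional space terminates with probability $1$ under every schedule if and only if its reachable space contains no diverging pure state. We give a short, self-contained proof. One direction is an operator inequality. The other is the observation that a state of least trace in the closure of an execution is diverging.

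The quantum zero-one law, on which the original proof rests, becomes an immediate corollary. A separate pigeonhole argument shows that the condition can be checked on schedule fragments of an explicitly bounded length.
\end{abstract}

\section{Introduction}

Languages such as qGCL~\cite{SZ00} and QPL~\cite{Se04} describe quantum computations by programs with loops, and so raise the question of termination. Nondeterministic choice, introduced into qGCL by Zuliani~\cite{Zu04}, makes the question harder, because infinitely many schedules must be considered at once. Li, Yu and Ying~\cite{LYY} answered it for programs with finitely many processes on a finite-dimensional space. Their main result~\cite[Theorem~4]{LYY} says that an input terminates with probability $1$ under all schedules exactly when its reachable space contains no diverging pure state. Yu and Ying~\cite{YY12} went on to study concurrent programs, and Ying and Ying~\cite{YY14} related termination under all schedulers to the joint spectral radius. Fu et al.~\cite{Fu24} gave a variant of the condition with a space of Hermitian matrices in place of the reachable space, and used Brouwer's fixed point theorem to synthesize nonterminating schedulers.

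The proof in~\cite{LYY} studies the infimum of the termination probability over all schedules and all states of the reachable space. It establishes closure properties of terminating states, the invariance of the reachable space, and a zero-one law for this infimum in the manner of Hart, Sharir and Pnueli~\cite{HSP83}. A continuity estimate and a recursive construction then show that the value $0$ is attained (Lemmas~3, 7, 8, 9 and Theorem~3 there; we use the numbering of the arXiv version). Our proof follows a single execution instead. Every state in the closure of an execution has a successor in that closure. If we start at a state of least trace and stay in the closure, there is no trace left to lose, so the program never halts. This argument needs no invariance of the reachable space, no zero-one law, no estimate uniform in the schedule and no fixed point theorem. Its only analytic tool is that a continuous function on a compact set has a minimum.

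The idea is a form of LaSalle's invariance principle~\cite{La76}, with the trace as Lyapunov function; see~\cite{SGT07} for a version that covers nondeterministic systems. For switched linear systems with a nonincreasing norm, the corresponding fact that limit sets lie on a sphere is used in~\cite[Proposition~1]{BJ10} and~\cite[Lemma~3.2]{DHX11}. The principle is therefore not new. Our contribution is to show that a few lines of it, proved here from scratch, replace the chain of results above. For the easier direction we use an operator inequality which serves a different purpose in the proof of~\cite[Lemma~8]{LYY}.

The rest of the paper runs as follows. Sec.~\ref{Pre} fixes notation and Sec.~\ref{Mod} recalls the model. Sec.~\ref{Main} contains the whole proof of the termination condition, followed by the zero-one law. Sec.~\ref{Alg}, which is not needed for that proof, shows that the condition is decidable by adapting an argument of Lagarias and Wang~\cite{LW95}. Sec.~\ref{Con} concludes.

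\section{Preliminaries and Notations}\label{Pre}

Let $\hs$ be a complex Hilbert space of finite dimension $d$. ``Positive'' means positive semi-definite, and a \emph{state} is a positive operator of trace at most $1$. The states form a compact set. For a vector $\ket{\psi}$, not necessarily normalized, $\psi$ denotes $\op{\psi}{\psi}$. The support of a positive operator $A$ is $\supp A=(\ker A)^\perp$, and $\vee$ denotes the span of subspaces. For positive $A$ and $B$ we have
\begin{gather}
\supp(A+B)=\supp A\vee\supp B,\label{sum}\\
\supp B\subseteq\supp A\ \Longrightarrow\ B\leq cA\ \text{ for some }c>0.\label{dom}
\end{gather}
The first holds because $\ker(A+B)=\ker A\cap\ker B$. The second is trivial for $A=0$. Otherwise $B\leq\|B\|P\leq(\|B\|/\lambda)A$, where $P$ is the projection onto $\supp A$ and $\lambda$ is the least nonzero eigenvalue of $A$.

\section{The Model of Nondeterministic Quantum Programs}\label{Mod}

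The definitions in this section are those of~\cite{LYY}.

\subsection{Programs and Schedules}

\begin{definition}
A nondeterministic quantum program consists of trace-preserving completely positive maps $\E_1,\dots,\E_m$ on the operators of $\hs$, called processes, and two operators $M_0,M_1$ with $M_0^\dagger M_0+M_1^\dagger M_1=I$.
\end{definition}

We fix such a program. In each step it measures $\{M_0,M_1\}$, halts on outcome $0$, and otherwise runs one of the processes. A step that runs process $i$ acts by the linear map
$$\T_i(\sigma)=\E_i(M_1\sigma M_1^\dagger).$$
A \emph{schedule} is an infinite word $s=s_1s_2\cdots$ over $\{1,\dots,m\}$, and a \emph{fragment} is a finite word, possibly empty. We write $s(\leq n)=s_1\cdots s_n$. For a fragment $f=f_1\cdots f_n$ we put $|f|=n$ and $\T_f=\T_{f_n}\circ\cdots\circ\T_{f_1}$, which is the identity if $n=0$.

\subsection{Termination Probability}

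\begin{definition}
For a positive operator $\sigma$ and a schedule $s$, let
$$t_s(\sigma)=\sum_{n\geq0}\tr\big(M_0\T_{s(\leq n)}(\sigma)M_0^\dagger\big),\qquad t(\sigma)=\inf_s t_s(\sigma).$$
\begin{enumerate}
\item $\sigma$ is terminating if $t(\sigma)=\tr\sigma$.
\item $\sigma$ diverges along $s$ if $t_s(\sigma)=0$, and it is diverging if it diverges along some schedule. The set of diverging pure states is $PD=\{\ket{\psi}\in\hs:\psi\text{ is diverging}\}$.
\item The reachable set of a state $\rho$ is $R(\rho)=\{\T_f(\rho):f\text{ a fragment}\}$, and its reachable space is $\hs_{R(\rho)}=\bigvee_f\supp\T_f(\rho)$.
\end{enumerate}
\end{definition}

For positive $\sigma$ we have $\tr\sigma-\tr\T_i(\sigma)=\tr(M_0\sigma M_0^\dagger)\geq0$. So a step never increases the trace, and the series for $t_s$ telescopes:
$$t_s(\sigma)=\tr\sigma-q_s(\sigma),\qquad\text{where}\quad q_s(\sigma)=\lim_{n\to\infty}\tr\T_{s(\leq n)}(\sigma).$$
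Thus $\sigma$ is terminating if and only if $q_s(\sigma)=0$ for all $s$, and $\sigma$ diverges along $s$ if and only if its trace stays constant along $s$. Both $t_s$ and $q_s$ are nonnegative and respect nonnegative linear combinations, so they are monotone. Also $q_s(\T_f(\sigma))=q_{fs}(\sigma)$.

\section{The Termination Condition}\label{Main}

\subsection{Terminating States and Diverging States}

Each direction of the theorem takes one lemma. The first is the nontrivial half of~\cite[Lemma~7]{LYY}, with a direct proof.

\begin{lemma}\label{lem:term}
If $\rho$ is terminating, then so is every state $\sigma$ supported in $\hs_{R(\rho)}$.
\end{lemma}

\textit{Proof:} By finite dimension and Eq.~(\ref{sum}), $\hs_{R(\rho)}$ is the support of a finite sum $\sum_{f\in F}\T_f(\rho)$. By Eq.~(\ref{dom}), $\sigma\leq c\sum_{f\in F}\T_f(\rho)$ for some $c>0$. Hence $q_s(\sigma)\leq c\sum_{f\in F}q_{fs}(\rho)=0$ for every $s$. $\Box$

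\begin{lemma}\label{lem:div}
Let $\rho$ be a state, $s$ a schedule and $\rho_n=\T_{s(\leq n)}(\rho)$. The closure $C$ of $\{\rho_0,\rho_1,\dots\}$ contains a diverging state of trace $q_s(\rho)$.
\end{lemma}

\textit{Proof:} The set $\bigcup_{i=1}^m\{\tau:\T_i(\tau)\in C\}$ is a finite union of closed sets, so it is closed. It contains every $\rho_n$, because $\T_{s_{n+1}}(\rho_n)=\rho_{n+1}$. It therefore contains $C$. In other words, from each state of $C$ some step leads back into $C$.

As $C$ is compact, it has a state $\sigma$ of least trace, and $\tr\sigma=\inf_n\tr\rho_n=q_s(\rho)$. Starting from $\sigma$, choose steps one after another so as to stay in $C$. Along the resulting schedule the trace cannot rise, and by minimality it cannot fall. So $\sigma$ is diverging. $\Box$

\subsection{The Main Theorem}

\begin{theorem}[Li, Yu and Ying]\label{thm:main}
A state $\rho$ is terminating if and only if $\hs_{R(\rho)}\cap PD=\{0\}$. In particular, for $\tr\rho=1$ this condition is equivalent to $t(\rho)=1$.
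\end{theorem}

\textit{Proof:} If $\rho$ is terminating, Lemma~\ref{lem:term} gives $t(\psi)=1$ for every unit vector $\ket{\psi}\in\hs_{R(\rho)}$. So no nonzero vector of $\hs_{R(\rho)}$ lies in $PD$.

If $\rho$ is not terminating, then $q_s(\rho)>0$ for some $s$. By Lemma~\ref{lem:div}, some limit $\sigma\neq0$ of reachable states diverges along some schedule $r$. Like the reachable states, $\sigma$ is supported in $\hs_{R(\rho)}$. Take an eigenvector $\ket{\psi}$ of $\sigma$ with nonzero eigenvalue. Then $\ket{\psi}\in\hs_{R(\rho)}$ and $\psi\leq c\sigma$ for some $c>0$, so $t_r(\psi)\leq c\,t_r(\sigma)=0$. Thus $0\neq\ket{\psi}\in\hs_{R(\rho)}\cap PD$. $\Box$

\subsection{Quantum Zero-One Law}

For $\tr\rho=1$, let $h(\rho)$ be the infimum of $t(\sigma)$ over the states $\sigma$ of trace $1$ supported in $\hs_{R(\rho)}$. The following contains Theorem~3 and Lemmas~7 and~9 of~\cite{LYY}.

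\begin{corollary}[Zero-One Law]
If $\rho$ is terminating, then $h(\rho)=1$. Otherwise $h(\rho)=0$, and this value is attained by a pure state and a schedule.
\end{corollary}

\textit{Proof:} The first claim is Lemma~\ref{lem:term}. For the second, take a unit vector in $\hs_{R(\rho)}\cap PD$. $\Box$

\medskip
The two lemmas also give a sharper condition. Let $X$ be any set of operators that contains the closure of $R(\rho)$ and whose states are all supported in $\hs_{R(\rho)}$. Then $\rho$ is terminating if and only if $X$ contains no nonzero diverging state. One may take for $X$ that closure itself, or the linear span of $R(\rho)$. The second choice gives a condition of the kind studied in~\cite{Fu24}.

\subsection{An Example}

The closure in Lemma~\ref{lem:div} cannot be omitted. Take one qubit and the identity as the only process, with
$$M_0=\tfrac{1}{\sqrt2}\op{1}{1},\qquad M_1=\op{0}{0}+\tfrac{1}{\sqrt2}\op{1}{1},\qquad\rho=\tfrac12I.$$
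Then $\rho_n=\frac12(\op{0}{0}+2^{-n}\op{1}{1})$. Every $\rho_n$ halts with positive probability, so no reachable state is diverging. The state of least trace in the closure is the limit $\frac12\op{0}{0}$. It is diverging, and its trace is $1-t(\rho)=\frac12$.

\section{An Algorithm for Termination Checking}\label{Alg}

In~\cite{LYY} the condition is also shown to be decidable. For completeness we give finite descriptions of both sets in Theorem~\ref{thm:main}.

\subsection{Computing the Reachable Space}

The next formula is known~\cite[Theorem~1]{YY12}. Put $A_n=\sum_{|f|\leq n}\T_f(\rho)$.

\begin{lemma}\label{lem:reach}
$\hs_{R(\rho)}=\supp A_{d-1}$.
\end{lemma}

\textit{Proof:} We may assume $\rho\neq0$. The supports of the $A_n$ increase, and their union is $\hs_{R(\rho)}$. If $\supp A_{n+1}=\supp A_n$, then $A_{n+1}\leq cA_n$ for some $c\geq1$, and so
$$A_{n+2}=\rho+\sum_i\T_i(A_{n+1})\leq c\Big(\rho+\sum_i\T_i(A_n)\Big)=cA_{n+1}.$$
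Hence the supports grow strictly until they become constant. They can grow at most $d-1$ times. $\Box$

\subsection{Computing the Diverging Pure States}

Say that a fragment $f$ \emph{preserves} a positive operator $\sigma$ if $\tr\T_f(\sigma)=\tr\sigma$. Let $B_f=I-\T_f^*(I)$, where $\T_f^*$ is the dual map, and let $K_f=\ker B_f$. Then $\tr(B_f\sigma)=\tr\sigma-\tr\T_f(\sigma)\geq0$ for all positive $\sigma$, so $B_f$ is positive. By the spectral decomposition of $\sigma$, and because steps never increase the trace, we have:
\begin{enumerate}
\item[(a)] $f$ preserves $\sigma$ if and only if $\supp\sigma\subseteq K_f$.
\item[(b)] $fg$ preserves $\sigma$ if and only if $f$ preserves $\sigma$ and $g$ preserves $\T_f(\sigma)$. In particular $K_{fg}\subseteq K_f$.
\end{enumerate}

\begin{definition}
A block of a fragment is a contiguous subword. A fragment is pumpable if it has a block $uvu$ with $u$ nonempty and $K_{uvu}=K_u$.
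\end{definition}

The next lemma adapts the dimension count that Lagarias and Wang~\cite{LW95} used for products of Euclidean contractions. Put $\ell_0=1$, $\ell_{k+1}=\ell_k(m^{\ell_k}+1)$ and $L=\ell_{d+1}$.

\begin{lemma}\label{lem:pump}
Every fragment of length $L$ is pumpable.
\end{lemma}

\textit{Proof:} We show by induction that a non-pumpable fragment $f$ of length $\ell_k$ has a nonempty block $u$ with $\dim K_u\leq d-k$. For $k=d+1$ this is impossible, which proves the lemma.

For $k=0$ take $u=f$. If $|f|=\ell_{k+1}$, cut $f$ into $m^{\ell_k}+1$ pieces of length $\ell_k$. Two pieces are equal. They are not pumpable, so they contain the same nonempty block $u$ with $\dim K_u\leq d-k$. Thus $f$ has a block $uvu$. As $f$ is not pumpable, $K_{uvu}$ is a proper subspace of $K_u$, and $\dim K_{uvu}\leq d-k-1$. $\Box$

\begin{theorem}\label{thm:PD}
$PD=\bigcup_{|f|=L}K_f$. Moreover, every vector in $PD$ diverges along an ultimately periodic schedule.
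\end{theorem}

\textit{Proof:} If $\psi$ diverges along $s$, then $\ket{\psi}\in K_{s(\leq L)}$. Conversely, let $\ket{\psi}\in K_f$ with $|f|=L$. By Lemma~\ref{lem:pump}, $f=guvug'$ with $u$ nonempty and $K_{uvu}=K_u$. By (b), $g$ preserves $\psi$ and $u$ preserves $\T_g(\psi)$. Whenever $u$ preserves some $\sigma$, so does $uvu$ by (a). Then by (b), $uv$ preserves $\sigma$ and $u$ preserves $\T_{uv}(\sigma)$. Iterating this from $\sigma=\T_g(\psi)$ shows that $\psi$ diverges along $g(uv)^\infty$. $\Box$

\medskip
By Theorems~\ref{thm:main} and~\ref{thm:PD} and Lemma~\ref{lem:reach}, $\rho$ is terminating if and only if
$$\supp A_{d-1}\cap\ker B_f=\{0\}\qquad\text{for all }f\text{ with }|f|=L.$$
This is a finite number of rank computations, which can be done exactly when, for instance, all matrix entries are algebraic. The number $L$ is of tower type, and we claim no gain in efficiency. For complexity questions see~\cite{Fu24}.

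\section{Conclusion}\label{Con}

The termination condition for nondeterministic quantum programs follows from two observations:
\begin{itemize}
\item Every state in the reachable space is dominated by a multiple of a finite sum of reachable states, so it terminates whenever the input does.
\item The closure of an execution need never be left, so its states of least trace are diverging.
\end{itemize}
Both use only that the maps $\T_i$ are linear, positive and trace-nonincreasing, and the zero-one law is a consequence of them. Lemma~\ref{lem:div} gives no control over the fairness of the schedule it constructs. Termination with probability $1$ under fair schedules therefore needs a further argument.

\end{document}
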